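# Gauge-invariant ideals of finitely aligned $k$-graph algebras, without matrix units or boundary paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Sims's classification of the gauge-invariant ideals of the $C^*$-algebra of a finitely aligned higher-rank graph, including the lattice order and the quotients. The analysis of the AF core is replaced by the choice of an element of minimal degree. The construction of boundary paths or filters is replaced by the choice of one finite path.

## 1. The theorem

Ideals are closed and two-sided.

A *$k$-graph* is a countable category $\Lambda$ with a functor $d:\Lambda\to\mathbb N^k$ such that, whenever $d(\lambda)=m+n$, there is a unique factorisation $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. Its morphisms are *paths*, those of degree $0$ form the vertex set $\Lambda^0$, and $r,s$ are the range and source maps. For sets of paths $X,Y$, we write $XY$ for the set of all defined products. Put

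$$
\begin{aligned}
\operatorname{MCE}(\lambda,\mu)&=\{\rho\in\lambda\Lambda\cap\mu\Lambda: d(\rho)=d(\lambda)\vee d(\mu)\},\\
\Lambda^{\min}(\lambda,\mu)&=\{(\alpha,\beta):\lambda\alpha=\mu\beta\in\operatorname{MCE}(\lambda,\mu)\},\\
\operatorname{Ext}(\mu;E)&=\{\beta:\mu\beta\in\operatorname{MCE}(\lambda,\mu)\text{ for some }\lambda\in E\}.
\end{aligned}
$$

Throughout, $\Lambda$ is *finitely aligned*: every $\operatorname{MCE}(\lambda,\mu)$ is finite.

A set $E\subseteq v\Lambda$ is *exhaustive* if $\operatorname{Ext}(\mu;E)\ne\emptyset$ for all $\mu\in v\Lambda$. Let $\operatorname{FE}(\Lambda)$ consist of the finite exhaustive sets $E\subseteq v\Lambda\setminus\{v\}$, for $v\in\Lambda^0$. These sets are nonempty, and we write $r(E)=v$. A collection $\mathcal B$ is *satiated* if $\mathcal B\subseteq\operatorname{FE}(\Lambda)$ and, for each $G\in\mathcal B$, it contains:

* **(S1)** every $F\in\operatorname{FE}(\Lambda)$ with $G\subseteq F$;
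* **(S2)** $\operatorname{Ext}(\mu;G)$, whenever $\mu\in r(G)\Lambda\setminus G\Lambda$;
* **(S3)** every set obtained by replacing each path of $G$ by an initial segment of nonzero degree;
* **(S4)** $(G\setminus G')\cup\bigcup_{\lambda\in G'}\lambda G_\lambda$, whenever $G'\subseteq G$, $G_\lambda\in\mathcal B$ and $r(G_\lambda)=s(\lambda)$.

A *Toeplitz $\Lambda$-family* is a family $(t_\lambda)_{\lambda\in\Lambda}$ of partial isometries such that:

* **(T1)** the $t_v$, $v\in\Lambda^0$, are mutually orthogonal projections;
* **(T2)** $t_\lambda t_\mu=t_{\lambda\mu}$ whenever $s(\lambda)=r(\mu)$;
* **(T3)** $t_\lambda^*t_\mu=\sum_{(\alpha,\beta)\in\Lambda^{\min}(\lambda,\mu)}t_\alpha t_\beta^*$.

Write $p_\lambda=t_\lambda t_\lambda^*$. The relations give $p_\lambda p_\mu=\sum_{\rho\in\operatorname{MCE}(\lambda,\mu)}p_\rho$, so these projections commute. For finite $E\subseteq v\Lambda$, define the *gap projection*

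$$\Delta_v(E)=t_v\prod_{\lambda\in E}(t_v-p_\lambda).$$

Thus $\Delta_v(\emptyset)=t_v$, and $\Delta_v(E)=0$ if $v\in E$. We may omit $v$ when $E\neq\emptyset$. We use the same notation in every family.

Let $\mathcal T(\Lambda)$ be the universal $C^*$-algebra of a Toeplitz family. For $\mathcal B\subseteq\operatorname{FE}(\Lambda)$, let $C^*(\Lambda;\mathcal B)$ be its quotient by the ideal generated by $\{\Delta(G):G\in\mathcal B\}$. The Cuntz–Krieger algebra is $C^*(\Lambda)=C^*(\Lambda;\operatorname{FE}(\Lambda))$, with generators denoted $s_\lambda$. Each of these algebras carries the *gauge action* of $\mathbb T^k$, given by $\gamma_z(t_\lambda)=z^{d(\lambda)}t_\lambda$.

A set $H\subseteq\Lambda^0$ is *hereditary* if $r(\lambda)\in H$ implies $s(\lambda)\in H$. It is *saturated* if $E\in\operatorname{FE}(\Lambda)$ and $s(E)\subseteq H$ imply $r(E)\in H$. For hereditary $H$, put

$$\Gamma_H=\Lambda\setminus\Lambda H,\qquad \mathcal E_H=\{E\cap\Gamma_H: E\in\operatorname{FE}(\Lambda),\ r(E)\notin H\}.$$

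Every factor of a path in $\Gamma_H$ lies in $\Gamma_H$. So $\Gamma_H$ is a (possibly empty) finitely aligned $k$-graph, whose minimal common extensions are those of $\Lambda$ that lie in $\Gamma_H$. Note that $H$ is saturated exactly when $\emptyset\notin\mathcal E_H$.

Call $(H,B)$ *admissible* if $H$ is saturated and hereditary, $B\subseteq\operatorname{FE}(\Gamma_H)\setminus\mathcal E_H$, and $\mathcal E_H\cup B$ is satiated in $\Gamma_H$. Let $J_{H,B}$ be the ideal of $C^*(\Lambda)$ generated by $\{s_v:v\in H\}\cup\{\Delta(E):E\in B\}$.

**Theorem 1** (Sims [11, Theorems 5.5 and 6.2, Corollary 5.3]). *Let $\Lambda$ be a finitely aligned $k$-graph.*

1. *The map $(H,B)\mapsto J_{H,B}$ is a bijection from the admissible pairs onto the gauge-invariant ideals of $C^*(\Lambda)$. Its inverse sends $I$ to the pair*
$$H_I=\{v:s_v\in I\},\qquad B_I=\{E\in\operatorname{FE}(\Gamma_{H_I})\setminus\mathcal E_{H_I}:\Delta(E)\in I\}.$$
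2. *We have $J_{H_1,B_1}\subseteq J_{H_2,B_2}$ if and only if $H_1\subseteq H_2$ and $E\cap\Gamma_{H_2}\in\mathcal E_{H_2}\cup B_2$ for every $E\in B_1$ with $r(E)\notin H_2$. With this order on pairs, the bijection is therefore a lattice isomorphism.*
3. *There is a canonical isomorphism $C^*(\Lambda)/J_{H,B}\cong C^*(\Gamma_H;\mathcal E_H\cup B)$.*

The preprint version of [11] requires $H\neq\emptyset$, which omits the zero ideal (see Section 7). It also leaves implicit the condition $r(E)\notin H$ in the definition of $\mathcal E_H$.

## 2. Earlier proofs, and what is new

For directed graphs the classification is due to Bates, Hong, Raeburn and Szymański [1]. Sims's proof of Theorem 1 uses his theory of relative Cuntz–Krieger algebras [10], which rests on two substantial constructions.

* **The AF core** ([9, §3], [10, §3]). Each finite set of paths $E$ is enlarged to a set $\Pi E$ with a closure property. One proves that $\Pi E$ is finite, constructs matrix units indexed by it, and determines which of them vanish.
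* **Relative boundary paths** ([10, §4]). A diagonal induction constructs possibly infinite paths that meet every set of a satiated collection, at every position, while avoiding a prescribed set.

The simplest earlier proof of the full theorem that I know is that of Sims, Whitehead and Whittaker [12, §§3–4], which also covers twisted and relative algebras. They streamline the second construction by taking limits along filters in the representation on $\ell^2(\Lambda)$. Their filters still come from the induction in [10, Lemma 4.7], and they still use $\Pi E$ and its matrix units.

Clark and Pangalela [3] translate the classification of [12] into one using only sets of edges. Li [8, Lemma 7.5] identifies the gauge-invariant ideals with those induced from open invariant sets in a groupoid model. The product-system classifications [2, 4, 5] assume properness or strong compact alignment, and so do not cover all finitely aligned graphs.

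**What is new here is a proof that needs neither construction.**

* Proposition 3 finds a gap projection in any nonzero gauge-invariant ideal, by approximating one element of minimal degree. It uses no finite-dimensional subalgebras.
* Proposition 4 shows that a satiated collection of relations forces no further gap projection to vanish. It tests each approximating sum on one finite path, chosen to maximise an integer.

The ideals, their order and their parameters are then read off from a single membership formula, (3) below. No uniqueness theorem, groupoid model or other result about graph algebras is assumed.

Several ingredients have precedents. Lowering the degree of an element by compressing it is familiar from uniqueness theorems for a single $C^*$-correspondence; see Kakariadis [7] and also Frei [6]. Identity (G3) below, and the use of $\ell^2(\Lambda)$ to test membership of an ideal, appear in [12]. Lemma 2 is essentially contained in [10, §5]. Step 1 of Proposition 4 is a variant of [10, Lemma 4.8], phrased like the transitivity axiom of a Grothendieck topology. All of these are proved below.

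## 3. Gap projections

Let $t$ be a Toeplitz family. By (T2) and (T3), the elements $t_\mu t_\nu^*$ with $s(\mu)=s(\nu)$ span a dense $*$-subalgebra of $C^*(t)$, and

$$t_\mu^*t_\nu=\delta_{\mu,\nu}\,t_{s(\mu)}\qquad\text{when }d(\mu)=d(\nu).\tag{1}$$

For finite $E\subseteq v\Lambda$ we have three rules.

* **(G1)** If $\mu\in E\Lambda$, then $\Delta_v(E)t_\mu=0$.
* **(G2)** If $xt_\lambda=0$ for all $\lambda\in E$, then $x\Delta_v(E)=xt_v$.
* **(G3)** If $\mu\in v\Lambda$, then $\Delta_v(E)t_\mu=t_\mu\Delta_{s(\mu)}(\operatorname{Ext}(\mu;E))$.

The first two are immediate from the definition. For the third, (T2) and (T3) give $p_\lambda t_\mu=t_\mu\sum_\beta p_\beta$, where $\beta$ runs over $\operatorname{Ext}(\mu;\{\lambda\})$. These $\beta$ have a common degree, so the $p_\beta$ are orthogonal by (1). Hence

$$(t_v-p_\lambda)t_\mu=t_\mu\prod_\beta(t_{s(\mu)}-p_\beta).$$

Applying this for each $\lambda\in E$ proves (G3).

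**Lemma 2.** *Suppose that $t_v\ne0$ for every vertex $v$. Then the finite sets $G\subseteq v\Lambda\setminus\{v\}$, $v\in\Lambda^0$, with $\Delta_v(G)=0$ form a satiated collection.*

*Proof.* Let $G$ be such a set and let $\mu\in v\Lambda$. By (G3),

$$\Delta_{s(\mu)}(\operatorname{Ext}(\mu;G))=t_\mu^*\Delta_v(G)t_\mu=0.$$

Since $t_{s(\mu)}\neq0$, the set $\operatorname{Ext}(\mu;G)$ is nonempty. So $G$ is exhaustive. If $\mu\notin G\Lambda$, then $s(\mu)\notin\operatorname{Ext}(\mu;G)$, so the same equation proves (S2).

Let $F$ be a set obtained from $G$ as in (S1), (S3) or (S4), and put $q=\Delta_v(F)$. It suffices to show that $qt_\lambda=0$ for all $\lambda\in G$, since (G2) then gives $q=q\Delta_v(G)=0$.

By (G1) this holds whenever $\lambda\in F\Lambda$. That leaves only the case $\lambda\in G'$ in (S4). There $(qt_\lambda)t_\alpha=0$ for all $\alpha\in G_\lambda$ by (G1), so $qt_\lambda=qt_\lambda\Delta(G_\lambda)=0$ by (G2). ∎

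## 4. An element of minimal degree

**Proposition 3.** *Let $t$ be a Toeplitz family such that $A=C^*(t)$ carries a gauge action. Every nonzero gauge-invariant ideal $I$ of $A$ contains a nonzero gap projection.*

*Proof.* For $n\in\mathbb N^k$, put

$$A_n=\overline{\operatorname{span}}\{t_\mu t_\nu^*: s(\mu)=s(\nu),\ d(\mu)=d(\nu)\le n\}.$$

By (T3), the product of spanning elements whose paths have degrees $l$ and $m$ is a sum of spanning elements whose paths have degree $l\vee m$. So $A_n$ is a $C^*$-subalgebra. Moreover,

$$t_\lambda^*A_nt_\lambda\subseteq A_{n-d(\lambda)}\qquad\text{when }d(\lambda)\le n.\tag{2}$$

Indeed, if $d(\mu)=d(\nu)=m\le n$, then $(t_\lambda^*t_\mu)(t_\lambda^*t_\nu)^*$ is a sum of terms $t_\alpha t_\beta^*t_{\beta'}t_{\alpha'}^*$ with $d(\beta)=d(\beta')$ and

$$d(\alpha)=d(\alpha')=(d(\lambda)\vee m)-d(\lambda)\le n-d(\lambda).$$

By (1), each term is $0$ or $t_\alpha t_{\alpha'}^*$.

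Averaging a nonzero positive element of $I$ over the gauge action gives a nonzero element of $I\cap\overline{\bigcup_nA_n}$. Hence some $I\cap A_n$ is nonzero. Otherwise the quotient map $A\to A/I$ would be isometric on every $A_n$, and therefore on the closure of their union.

**Choose $n$ minimal with $I\cap A_n\neq0$**, and take a nonzero positive $a\in I\cap A_n$. Since $aA\ne0$, some vertex $v$ has $at_v\neq0$, and so $t_vat_v\ne0$. After compressing and rescaling, we may assume that $a=t_vat_v$ and $\|a\|=1$. By (2) and minimality, $t_\lambda^*at_\lambda=0$ whenever $0\ne d(\lambda)\le n$. As $a$ is positive, $at_\lambda=0$ for all such $\lambda$.

Approximate $a$ by a combination of the spanning elements of $A_n$, and compress by $t_v$. This gives

$$b=c\,t_v+\sum_{\mu,\nu\in E}c_{\mu,\nu}t_\mu t_\nu^*,\qquad\|a-b\|<\tfrac12,$$

where $E\subseteq v\Lambda$ is a finite, possibly empty, set of paths of nonzero degree at most $n$.

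Put $q=\Delta_v(E)$. Then $aq=a$ by (G2), and $bq=cq$ by the adjoint of (G1). Therefore $\|a-cq\|<\frac12$. Since $\|a\|=1$, it follows that $q\neq0$ and $|c|>\frac12$. Hence $\|q-c^{-1}a\|<1$. The image of $q$ in $A/I$ is thus a projection of norm less than $1$, so $q\in I$. ∎

## 5. One finite path

Define partial isometries on $\ell^2(\Lambda)$ by $T_\mu e_\lambda=e_{\mu\lambda}$ if $s(\mu)=r(\lambda)$, and $T_\mu e_\lambda=0$ otherwise. They satisfy (T1) and (T2), and $T_\mu T_\mu^*$ is the projection onto $\ell^2(\mu\Lambda)$.

By unique factorisation, $\lambda\Lambda\cap\mu\Lambda$ is the disjoint union of the sets $\rho\Lambda$ with $\rho\in\operatorname{MCE}(\lambda,\mu)$. So $T_\lambda T_\lambda^*T_\mu T_\mu^*=\sum_\rho T_\rho T_\rho^*$. Multiplying by $T_\lambda^*$ on the left and by $T_\mu$ on the right gives (T3).

We obtain a representation $\pi$ of $\mathcal T(\Lambda)$ in which $\pi(\Delta_v(E))$ is the projection onto $\ell^2(v\Lambda\setminus E\Lambda)$.

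**Proposition 4.** *Let $\mathcal B$ be satiated, and let $E\subseteq v\Lambda\setminus\{v\}$ be finite, possibly empty. Then $\Delta_v(E)=0$ in $C^*(\Lambda;\mathcal B)$ if and only if $E\in\mathcal B$.*

*Proof.* The "if" direction holds by definition. Suppose that $E\notin\mathcal B$, and let $K$ be the kernel of $\mathcal T(\Lambda)\to C^*(\Lambda;\mathcal B)$. We show that $\Delta_v(E)\notin K$.

*Step 1: covered paths.* Call $\lambda\in v\Lambda$ *covered* if either $\lambda\in E\Lambda$, or $\lambda G\subseteq E\Lambda$ for some $G\in\mathcal B$ with $r(G)=s(\lambda)$. We need two facts.

**(a)** *The path $v$ is uncovered.*

Certainly $v\notin E\Lambda$. If some $G\in\mathcal B$ were contained in $E\Lambda$, then (S3) would shorten it to a member of $\mathcal B$ contained in $E$. Then $E$ would be exhaustive, and (S1) would give $E\in\mathcal B$.

**(b)** *If $\lambda\in v\Lambda$ is uncovered and $G\in\mathcal B$ has range $s(\lambda)$, then $\lambda\alpha$ is uncovered for some $\alpha\in G$.*

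Suppose not, and let $G'=\{\alpha\in G:\lambda\alpha\notin E\Lambda\}$. For each $\alpha\in G'$ there is $G_\alpha\in\mathcal B$ with range $s(\alpha)$ and $\lambda\alpha G_\alpha\subseteq E\Lambda$. By (S4), the set $F=(G\setminus G')\cup\bigcup_{\alpha\in G'}\alpha G_\alpha$ lies in $\mathcal B$. But $\lambda F\subseteq E\Lambda$, so $\lambda$ is covered, a contradiction.

*Step 2: a dense subset of $K$.* The ideal $K$ is the closed span of the elements $a\Delta(G)t_\nu t_\mu^*$ with $a\in\mathcal T(\Lambda)$, $G\in\mathcal B$ and $s(\mu)=s(\nu)$. By (G1), such an element is zero unless $\nu\in r(G)\Lambda\setminus G\Lambda$. In that case it equals $at_\nu\Delta(\operatorname{Ext}(\nu;G))t_\mu^*$ by (G3), and $\operatorname{Ext}(\nu;G)\in\mathcal B$ by (S2). So the finite sums

$$x=\sum_{i=1}^m a_i\Delta(G_i)t_{\mu_i}^*,\qquad a_i\in\mathcal T(\Lambda),\quad G_i\in\mathcal B,\quad r(G_i)=s(\mu_i),$$

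are dense in $K$. It suffices to prove that $\|\Delta_v(E)-x\|\ge1$ for each such $x$.

*Step 3: the test vector.* Uncovered paths exist by (a). **Choose an uncovered $\lambda\in v\Lambda$ that lies in $\mu_iG_i\Lambda$ for as many indices $i$ as possible.** We claim that $\pi(x)e_\lambda=0$.

Otherwise $\pi(\Delta(G_i)t_{\mu_i}^*)e_\lambda\ne0$ for some $i$. This means that $\lambda=\mu_i\nu$ with $\nu\notin G_i\Lambda$. In particular, $\lambda\notin\mu_iG_i\Lambda$. By (S2) and (b), there is $\alpha\in\operatorname{Ext}(\nu;G_i)$ such that $\lambda\alpha$ is uncovered. But $\lambda\alpha$ lies in $\mu_iG_i\Lambda$, and also in every $\mu_jG_j\Lambda$ that contains $\lambda$. This contradicts the choice of $\lambda$ and proves the claim.

Since $\lambda$ is uncovered, it lies in $v\Lambda\setminus E\Lambda$. Hence $\pi(\Delta_v(E)-x)e_\lambda=e_\lambda$, and so $\|\Delta_v(E)-x\|\geq1$. ∎

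## 6. The classification

We first treat the Toeplitz algebra; this case of the classification is contained in [12, §4]. A *Toeplitz pair* $(H,\mathcal B)$ consists of a hereditary set $H$ and a satiated collection $\mathcal B\subseteq\operatorname{FE}(\Gamma_H)$. Let $K_{H,\mathcal B}$ be the ideal of $\mathcal T(\Lambda)$ generated by

$$\{t_v:v\in H\}\cup\{\Delta(G):G\in\mathcal B\}.$$

It is gauge-invariant because its generators are fixed by the gauge action.

**Proposition 5.** *The map $(H,\mathcal B)\mapsto K_{H,\mathcal B}$ is a bijection from the Toeplitz pairs onto the gauge-invariant ideals of $\mathcal T(\Lambda)$, and $\mathcal T(\Lambda)/K_{H,\mathcal B}\cong C^*(\Gamma_H;\mathcal B)$ canonically. For finite $E\subseteq v\Lambda\setminus\{v\}$,*

$$\Delta_v(E)\in K_{H,\mathcal B}\iff v\in H\ \text{ or }\ E\cap\Gamma_H\in\mathcal B.\tag{3}$$

*Proof.* *Quotients.* Let $H$ be hereditary. The Toeplitz $\Lambda$-families that vanish on $H$ are exactly the Toeplitz $\Gamma_H$-families extended by zero. To see this, note that a Toeplitz $\Lambda$-family vanishing on $H$ vanishes off $\Gamma_H$, because $t_\lambda=t_\lambda t_{s(\lambda)}$. Now consider any family vanishing off $\Gamma_H$. If $\lambda,\mu\in\Gamma_H$, the relations for the two graphs differ only by zero terms. If $\lambda$ or $\mu$ is outside $\Gamma_H$, both sides of (T2) and (T3) vanish by heredity.

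In any such family,

$$\Delta_v(E)=0\ \text{ if }v\in H,\qquad \Delta_v(E)=\Delta_v(E\cap\Gamma_H)\ \text{ if }v\notin H.\tag{4}$$

It follows that $\mathcal T(\Lambda)/K_{H,\mathcal B}$ and $C^*(\Gamma_H;\mathcal B)$ have the same universal property, so they are canonically isomorphic. Now (3) follows from (4) and Proposition 4 applied to $\Gamma_H$.

*Injectivity.* Taking $E=\emptyset$ in (3) recovers $H$ from $K_{H,\mathcal B}$. Taking $E\in\operatorname{FE}(\Gamma_H)$ then recovers $\mathcal B$.

*Surjectivity.* Let $I$ be a gauge-invariant ideal. The set $H=\{v:t_v\in I\}$ is hereditary, since $t_{s(\lambda)}=t_\lambda^*t_{r(\lambda)}t_\lambda$. So $(t_\lambda+I)_{\lambda\in\Gamma_H}$ is a Toeplitz $\Gamma_H$-family with nonzero vertex projections. Let $\mathcal B$ be the satiated collection that Lemma 2 assigns to it, and put $K=K_{H,\mathcal B}$. Then $K\subseteq I$.

Suppose that $\Delta_v(E)\in I$, where $v\notin E$. Applying (4) in $\mathcal T(\Lambda)/I$ gives $v\in H$ or $E\cap\Gamma_H\in\mathcal B$. So $\Delta_v(E)\in K$ by (3). Thus the gauge-invariant ideal $I/K$ of $\mathcal T(\Lambda)/K$ contains no nonzero gap projection. By Proposition 3, $I=K$. ∎

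**Proof of Theorem 1.** The gauge-invariant ideals of $C^*(\Lambda)$ correspond, by taking preimages, to the gauge-invariant ideals of $\mathcal T(\Lambda)$ that contain $\Delta(E)$ for all $E\in\operatorname{FE}(\Lambda)$. By Proposition 5, these are exactly the $K_{H,\mathcal B}$ with $\mathcal E_H\subseteq\mathcal B$.

Since $\emptyset\notin\mathcal B$, this inclusion forces $H$ to be saturated. So, on putting $B=\mathcal B\setminus\mathcal E_H$, these Toeplitz pairs correspond bijectively to the admissible pairs $(H,B)$.

The image of $K_{H,\mathcal E_H\cup B}$ in $C^*(\Lambda)$ is $J_{H,B}$. Indeed, its only additional generators are the $\Delta(E\cap\Gamma_H)$ with $E\in\operatorname{FE}(\Lambda)$ and $r(E)\notin H$. By (4), each is congruent modulo $J_{H,B}$ to $\Delta(E)=0$.

This proves bijectivity and, by Proposition 5, part 3. Formula (3) now reads

$$\Delta_v(E)\in J_{H,B}\iff v\in H\ \text{ or }\ E\cap\Gamma_H\in\mathcal E_H\cup B.\tag{5}$$

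Taking $E=\emptyset$, and then $E\in\operatorname{FE}(\Gamma_H)\setminus\mathcal E_H$, gives the inverse map in part 1.

Finally, $J_{H_1,B_1}\subseteq J_{H_2,B_2}$ holds exactly when $J_{H_2,B_2}$ contains $\Delta_v(\emptyset)$ for all $v\in H_1$ and $\Delta(E)$ for all $E\in B_1$. By (5), this is the condition in part 2. ∎

## 7. A complement: the pairs $(H,\emptyset)$

The proof above did not need the following fact [11, Lemmas 4.3 and 4.5]. We include it to show that every saturated hereditary set occurs in the classification.

**Lemma 6.** *If $H$ is saturated and hereditary, then $\mathcal E_H$ is satiated in $\Gamma_H$. Hence $(H,\emptyset)$ is admissible.*

*Proof.* A set $G\subseteq v\Lambda$ is exhaustive exactly when every path in $v\Lambda$ has an extension in $G\Lambda$. It follows that $\operatorname{FE}(\Lambda)$ is satiated:

* The operations (S1) and (S3) enlarge $G\Lambda$.
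* For (S2), use $\operatorname{Ext}(\mu;G)\Lambda=\{\alpha:\mu\alpha\in G\Lambda\}$.
* For (S4), extend a given path into some $\lambda\Lambda$ with $\lambda\in G$. If $\lambda\in G'$, extend it further into $\lambda G_\lambda\Lambda$.

Now let $G=\widetilde G\cap\Gamma_H$, where $\widetilde G\in\operatorname{FE}(\Lambda)$ has range $v\notin H$. If $\mu\in v\Gamma_H\setminus G\Gamma_H$, then $\mu\notin\widetilde G\Lambda$, and

$$\operatorname{Ext}_{\Gamma_H}(\mu;G)=\operatorname{Ext}_\Lambda(\mu;\widetilde G)\cap\Gamma_H\in\mathcal E_H.$$

This proves (S2). Members of $\mathcal E_H$ are nonempty by saturation, so it also shows that $G$ is exhaustive in $\Gamma_H$.

For (S1), (S3) and (S4), perform the same operation on $\widetilde G$, leaving its paths outside $\Gamma_H$ unchanged and using lifts $\widetilde G_\lambda\in\operatorname{FE}(\Lambda)$ of the $G_\lambda$ in (S4). The result lies in $\operatorname{FE}(\Lambda)$, and its intersection with $\Gamma_H$ is the required set. ∎

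Part 3 of Theorem 1 with $B=\emptyset$ now identifies the quotient of $C^*(\Lambda)$ by the ideal generated by $\{s_v:v\in H\}$ with $C^*(\Gamma_H;\mathcal E_H)$. This is [11, Theorem 4.4].

Since $\mathcal E_\emptyset=\operatorname{FE}(\Lambda)$, the only admissible pair with $H=\emptyset$ is $(\emptyset,\emptyset)$, and it gives the zero ideal. So the admissible pairs with $H\neq\emptyset$ correspond exactly to the nonzero gauge-invariant ideals.

## References

1. T. Bates, J. H. Hong, I. Raeburn and W. Szymański, *The ideal structure of the $C^*$-algebras of infinite graphs*, Illinois J. Math. 46 (2002), 1159–1176.
2. B. Bilich, *Ideal structure of Nica–Toeplitz algebras*, arXiv:2310.03387.
3. L. O. Clark and Y. E. P. Pangalela, *Efficient presentations of relative Cuntz–Krieger algebras*, arXiv:1804.06591.
4. J. A. Dessi, *Gauge-invariant ideal structure of $C^*$-algebras associated with proper product systems over $\mathbb Z_+^d$*, arXiv:2604.04697.
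5. J. A. Dessi and E. T. A. Kakariadis, *Equivariant Nica–Pimsner quotients associated with strong compactly aligned product systems*, arXiv:2310.04175.
6. A. Frei, *Relative Cuntz–Pimsner algebras: classification of gauge-equivariant representations: a simple and complete picture*, arXiv:2301.03083.
7. E. T. A. Kakariadis, *A note on the gauge invariant uniqueness theorem for $C^*$-correspondences*, arXiv:1404.2569.
8. X. Li, *Left regular representations of Garside categories I. $C^*$-algebras and groupoids*, arXiv:2110.04501.
9. I. Raeburn, A. Sims and T. Yeend, *The $C^*$-algebras of finitely aligned higher-rank graphs*, J. Funct. Anal. 213 (2004), 206–240.
10. A. Sims, *Relative Cuntz–Krieger algebras of finitely aligned higher-rank graphs*, Indiana Univ. Math. J. 55 (2006), 849–868; arXiv:math/0312152.
11. A. Sims, *Gauge-invariant ideals in the $C^*$-algebras of finitely aligned higher-rank graphs*, Canad. J. Math. 58 (2006), 1268–1290; arXiv:math/0406592.
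12. A. Sims, B. Whitehead and M. F. Whittaker, *Twisted $C^*$-algebras associated to finitely aligned higher-rank graphs*, Doc. Math. 19 (2014), 831–866; arXiv:1310.7656.

Numbered statements are cited from the arXiv versions.
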